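\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pq}{\mathsf{P}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\Qr}{\mathsf{Q}}
\newcommand{\PNE}{\mathsf{PNE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat{P}}

\title{Duration and Outcome of Best-Response Dynamics in Random Games}
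\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Best-response dynamics may run for a long time before it finds a pure Nash
equilibrium, and it may never find one. We describe its behavior in games with
a large number $N$ of players, any fixed number $k$ of strategies per player,
and i.i.d.\ payoffs with any nondegenerate law, with or without ties. Let $q$ be
the probability that a given strategy is a best response. We prove that, in all
but an exponentially small proportion of games with $Z\ge1$ equilibria, the time
to reach one is asymptotically exponential with mean $qk^N/Z$, and the
equilibrium reached is asymptotically uniform and independent of that time. We
also find the exact asymptotics of the probability that an equilibrium exists
and is never reached, which is an explicit constant times $N^2q^{3N}$.
\end{abstract}

\maketitle

\section{Introduction}

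\subsection{Background and motivation}

A strategy profile is a \emph{pure Nash equilibrium} (PNE) if no player can gain
by changing strategy alone. A simple way for the players to search for such a
profile is \emph{best-response dynamics} (BRD): at each step one player who can
gain is selected at random and moves to a best response. The search can fail
even when equilibria exist, because it can enter a \emph{trap}, a set of
profiles in which it cycles forever. Three questions arise. How likely is
failure? How long does a successful search last? Which equilibrium does it find?

\citet{ACSZ} studied the first question for random games with $N$ players and
two strategies each. Let $\alpha$ be the probability that two independent
payoffs are equal. They proved that the failure probabilities are summable in
$N$ when $0<\alpha<2^{3/4}-1$, and \citet{CNZ} extended this to all
$\alpha\in(0,1)$. Among the problems left open by \citet{ACSZ} are the duration
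of BRD and the case of more than two strategies.

\subsection{Our contribution}

We answer the three questions for every fixed number $k\ge2$ of strategies and
every nondegenerate payoff law.

Theorem~\ref{th:time} gives the joint limit law of the duration and the outcome
of BRD. It holds conditionally on the game, and simultaneously for all starting
profiles at which a sufficiently large constant number of players can gain. For
$k=2$ and $0<\alpha<1$, the duration is asymptotically exponential with mean
\[
\Bigl(\frac{2}{1+\alpha}\Bigr)^{N-1}.
\]
For $\alpha=0$ the mean is $2^{N-1}/Z$, where $Z$ is the number of equilibria.
In both cases the equilibrium reached is asymptotically uniform.

Theorem~\ref{th:fail} replaces summability of the failure probability with an
asymptotic formula. For $k=2$ and $0<\alpha<1$ it reads
\[
\PP(\text{BRD does not converge})\sim
N^2\Bigl(\frac{1-\alpha}{2}\Bigr)^{4}\Bigl(\frac{1+\alpha}{2}\Bigr)^{3N-8}.
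\]

BRD is a nonreversible random walk in a random environment. It runs for an
exponentially long time, so it meets very atypical parts of that environment,
and we need mixing estimates that hold at every vertex. We first prove mixing
from a typical vertex by a second moment argument. We then pass to all vertices
by applying Talagrand's inequality to fractional packings of paths.

\subsection{Related work}

For atomless payoffs and fixed $k$, the number of PNE converges in law to a
Poisson variable of mean one \citep{AGG,RS}. For $k=2$ with ties it is
concentrated around $(1+\alpha)^N$ \citep{ACSZ}. Traps were introduced, as sink
equilibria, by \citet{GMV}.

The closest work is that of \citet{ACSZ} and \citet{CNZ}, described above. The
latter paper covers a class of walks on the hypercube that is larger than BRD.
It simulates the duration and mentions ongoing work on it; we know of no
published limit theorem. \citet{JSST1,JSST2} proved that, in almost every game
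with many players and no ties, every nonequilibrium profile is joined to every
PNE by a best-response path. This gives convergence of BRD in such games when a
PNE exists, but not its duration. \citet{Hetal} studied how the order of play
affects convergence. For two players with many strategies, see \citet{ACH} and
\citet{KLZ}. For the duration of BRD in random potential games, see \citet{DG}.

Several of our tools have precedents. The local sparsity of vertices of atypical
degree is used by \citet{MSW} and \citet{JSST1}. Second moments of path counts
on the hypercube appear in \citet{FP}, and sums over well-behaved paths are used
by \citet{BCS} to prove mixing on random digraphs. Controlling a subfamily with
bounded overlaps, and then showing that the restriction is harmless, is a
familiar device for upper tails \citep[see][]{JR}. The principle that fast
mixing makes hitting times exponential goes back to \citet{Ald}; see also
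\citet{CF} and \citet{MQS}.

\subsection{Organization of the paper}

Section~\ref{se:games} introduces the random games, their equilibria and their
traps. Section~\ref{se:BRD} states the results on BRD. The mixing estimates are
developed in Section~\ref{se:mixing}, and Section~\ref{se:proofs} uses them to
prove the results. Section~\ref{se:open} lists open problems.

\section{Equilibria and traps in random games}\label{se:games}

Fix $k\ge2$ and a probability law on $\mathbb R$ that is not a point mass. There
are $N$ players, and the set of profiles is $V=(\mathbb Z/k\mathbb Z)^N$. The
payoffs $g_i(x)$, for $1\le i\le N$ and $x\in V$, are i.i.d.\ with the given
law. We write $\PP$ and $\EE$ for probability and expectation over the game.
Profiles are also called vertices, distances are Hamming distances, and vertices
at distance one are neighbors.

A \emph{line} in direction $i$ is a set of $k$ profiles that differ only in
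coordinate $i$. For such a line $\ell$, let $B_\ell$ be the set of maximizers of
$g_i$ on $\ell$. The sets $B_\ell$ are independent, and their joint law is
invariant under translations of $V$. For $x\in\ell$, put
\[
q=\PP(x\in B_\ell),\qquad \beta=1-q,\qquad b=\PP(B_\ell=\{x\}).
\]
Then $b>0$, $\beta>0$ and $kq=\EE|B_\ell|$. In the \emph{atomless case}, where
the payoff law has no atom, $q=b=1/k$. Otherwise we are in the \emph{atomic
case}, and $kq>1$. When $k=2$ we have $b=\beta=(1-\alpha)/2$.

For distinct $x,y$ on a line $\ell$, define
\[
J(x,y)=\frac{\one\{x\notin B_\ell,\ y\in B_\ell\}}{|B_\ell|},
\]
and let $J(x,y)=0$ for all other pairs. Set
\[
d(x)=\sum_yJ(x,y),\qquad \iota(y)=\sum_xJ(x,y).
\]
Thus $d(x)$ is the number of players who can gain at $x$. Each of $d(x)$ and
$\iota(x)$ is a sum of $N$ i.i.d.\ terms with values in $[0,k-1]$ and mean
$\beta$, one for each line through $x$. Given $x\in B_\ell$, the contribution of
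$\ell$ to $\iota(x)$ has mean $\beta/q$. For neighbors $x,y$ we have
$\EE J(x,y)=\beta/(k-1)$.

\begin{definition}
Draw an arc from $x$ to $y$ when $J(x,y)>0$. A vertex $y$ is \emph{accessible}
from $x$ if a directed path, possibly of length zero, leads from $x$ to $y$. A
\emph{PNE} is a vertex with $d(x)=0$. The set of PNE is denoted by $\PNE$, and
its size by $Z$. A \emph{trap} is a strongly connected set of at least two
vertices that no arc leaves.
\end{definition}

Clearly $\EE Z=(kq)^N$. A \emph{square} is a set of four profiles in which two
players use two strategies each and the other players' strategies are fixed.

\begin{lemma}[Small traps]\label{le:traps}
Every trap has at least four vertices, and a trap with four vertices is a
square. The expected number of square traps is
\[
\Lambda=\tfrac14N(N-1)(k-1)^2\,k^N\,b^4q^{4N-8}.
\]
For fixed $m$, the expected number of traps with at least five and at most $m$
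vertices is at most $N^{O(1)}k^Nq^{5N}$.
\end{lemma}

\section{Best-response dynamics}\label{se:BRD}

\begin{definition}
BRD is the Markov chain $(X_n)_{n\ge0}$ on $V$ that is absorbed at the PNE and
otherwise has transition probabilities
\[
P(x,y)=J(x,y)/d(x).
\]
That is, a uniformly chosen player among those who can gain moves to a uniformly
chosen best response. Given the game, $\Pq_x$ and $\Eq_x$ refer to the chain
started at $x$. Let
\[
\tau=\inf\{n\ge0: X_n\in\PNE\}.
\]
\end{definition}

For $k=2$ this is the process of \citet{ACSZ}.

\begin{theorem}[Duration and outcome of BRD]\label{th:time}
Let $\lambda=Z/(qk^N)$. For every $\eps>0$ there exist $c>0$ and $L$ with the
following property. For all large $N$, with probability at least $1-\e^{-cN}$,
either $Z=0$ or both statements below hold for every $x$ with $d(x)\ge L$.
\begin{enumerate}[\upshape(a)]
\item For all $s\ge0$ and all $A\subseteq\PNE$,
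\[
\Bigl|\Pq_x\bigl(s<\lambda\tau<\infty,\ X_\tau\in A\bigr)
-\e^{-s}\,\frac{|A|}{Z}\Bigr|\le\eps .
\]
\item $\bigl|\Eq_x[\lambda\tau\mid\tau<\infty]-1\bigr|\le\eps$.
\end{enumerate}
In the atomless case one can take $L=1$. In the atomic case, the same event can
be taken to include $|\lambda/q^{N-1}-1|\le\eps$.
\end{theorem}

By the Borel--Cantelli lemma, the event in the theorem occurs almost surely for
all large $N$. In the atomless case the theorem covers every starting profile
that is not already an equilibrium. In the atomic case some condition on $x$ is
needed, since $x$ could lie in a trap.

From now on, when $\tau$ appears under $\PP$, BRD starts at a fixed profile and
we average over both the game and the dynamics. A fixed profile has $d(x)\ge L$
with probability tending to one. Hence Theorem~\ref{th:time} and the Poisson
limit of $Z$ give the following.

\begin{corollary}\label{co:annealed}
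Let $s>0$.
\begin{enumerate}[\upshape(a)]
\item In the atomic case, $\PP(\tau>s\,q^{1-N})\to\e^{-s}$.
\item In the atomless case, $\PP(\tau>s\,k^{N-1})\to\exp(\e^{-s}-1)$.
\end{enumerate}
\end{corollary}

The next theorem gives the probability of failure.

\begin{theorem}[Probability of nonconvergence]\label{th:fail}
As $N\to\infty$, the following hold.
\begin{enumerate}[\upshape(a)]
\item In the atomic case,
\[
\PP(\tau=\infty)\sim(k-1)^2\,b^4\,N^2q^{3N-8}.
\]
\item In the atomless case,
\[
\PP(\tau=\infty,\ Z\ge1)\sim\Bigl(\frac{23}{4\e}-2\Bigr)(k-1)^2N^2k^{4-3N}.
\]
\end{enumerate}
\end{theorem}

The proofs support a simple picture. Almost every PNE, and each vertex of almost
every square trap, captures the walk at a rate close to $1/(qk^N)$ per step. The
factor $1/q$ appears because such a vertex has more incoming arcs than a typical
one. Failure is caused, to leading order, by square traps, each of which
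competes with the equilibria with weight four.

\begin{remark}
For $k=2$, $N=15$ and $\alpha=0.5,\,0.6,\,0.7$, the simulations of \citet{CNZ}
have median durations $39$, $15$ and $6$. The values $q^{1-N}\log2$ suggested by
Corollary~\ref{co:annealed} are $38.9$, $15.8$ and $6.7$.
\end{remark}

\section{Mixing in the random environment}\label{se:mixing}

The goal of this section is Proposition~\ref{pr:equil}: after a polynomial time,
a walk that has not yet got stuck is close to uniform near every vertex.

Fix a small $\eps>0$ and let $N$ be large. Put $r=50$, let $t$ be the largest
even integer not exceeding $N^{6/5}$, and put $T=Nt$. The letter $C$ and the
constants in $O(\eps)$ depend only on $k$ and the payoff law. The constants
$c>0$, the exponents in $N^{O(1)}$ and the terms $o(1)$ may also depend on
$\eps$. Constants may change from line to line. All bounds denoted by $o(1)$ are
deterministic, and uniform in the vertices and times involved. An event holds
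\emph{with overwhelming probability} (w.o.p.) if it fails with probability
$O(k^{-10N})$.

As a matrix, $P$ has a zero row at each PNE. A path $\gamma=(\gamma_0,\dots,
\gamma_s)$ is a sequence of successive neighbors, and $P(\gamma)=\prod_j
P(\gamma_j,\gamma_{j+1})$. Let $p$ be the transition matrix of simple random
walk on $V$. A path of length $n$ between two given vertices uses the directions
in which they differ and at most $n/2$ others. Hence
\begin{equation}\label{eq:srw}
\max_{x,y}p^n(x,y)=O(N^{-n/2})\qquad\text{for each fixed }n.
\end{equation}
This maximum is nonincreasing in $n$. For $k=2$, a \emph{class} is one of the
two parity classes of $V$. For $k\ge3$, the only class is $V$. Let $u_{x,n}$ be
the uniform law on the class in which paths of length $n$ from $x$ end.

\subsection{Good and bad vertices}

Call $x$ \emph{good} if both $d(x)$ and $\iota(x)$ lie within $\eps\beta N$ of
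$\beta N$, and \emph{bad} otherwise. This depends only on the lines through $x$.
Define
\[
\hP(x,y)=\one\{x\text{ is good}\}\,P(x,y),\qquad\text{so that}\quad \hP\le Cp .
\]
Let $S$ be the set of vertices from which no good vertex is accessible, and let
$\sigma$ be the hitting time of $S$. Let $a(x)$ be the $\Pq_x$-probability of
ever visiting a good vertex.

\begin{lemma}\label{le:sparse}
There is a constant $m=m(\eps)\ge4$ such that, w.o.p., every ball of radius
$(m+1)r$ contains at most $m$ bad vertices. On this event the following hold.
\begin{enumerate}[\upshape(a)]
\item There are at most $N^{-20}k^N$ bad vertices.
\item The set $S$ contains $\PNE$ and consists of bad vertices. No arc leaves
$S$, and at most $m$ vertices are accessible from any vertex of $S$.
\item From every $x\notin S$, BRD visits a good vertex within $m$ steps with
probability at least $a_0=(k(m+1))^{-m}$. Also $a(x)\ge1-m/d(x)$.
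\item For every $y\in V$, we have
$\sum_w\hP^r(w,y)=\iota(y)/(\beta N)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m+1$ distinct vertices, and for each of them ignore the at most $m$ lines
that contain another. The remaining sets of lines are disjoint. By Hoeffding's
inequality all $m+1$ vertices are bad with probability at most
$4^{m+1}\e^{-c(m+1)N}$, where $c$ does not depend on $m$. Choose $m$ with
$c(m+1)>12\log k$. There are at most $k^NN^{O(1)}$ choices of $m+1$ vertices in
a common ball, so a union bound gives the first claim.

Part (a) follows by averaging over balls. Part (b) holds because a connected set
of bad vertices has at most $m$ elements.

For (c), a shortest directed path from $x$ to a good vertex has at most $m$
steps. A vertex $z$ with no arc to a good vertex has $d(z)\le m$, so each of its
arcs has probability at least $1/(km)$. A vertex $z$ with such an arc moves to a
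good vertex with probability at least $\max\{1/k,\,d(z)-m\}/d(z)\ge1/(k(m+1))$.
Both claims follow.

For (d), put $\pi_j(y)=\sum_w\hP^j(w,y)$. Then $\pi_0=1$ and
\[
\pi_j(y)=\sum_{z\text{ good}}\pi_{j-1}(z)\,\frac{J(z,y)}{d(z)},
\qquad \iota(y)-m\le\sum_{z\text{ good}}J(z,y)\le\iota(y).
\]
For good $z$, both $d(z)$ and $\iota(z)$ equal $(1+O(\eps))\beta N$. Induction
on $j$ gives $\pi_j(y)=\iota(y)/(\beta N)+O(\eps)$ for $1\le j\le r$.
\end{proof}

\subsection{Packings of paths}

We use the convex distance inequality of \citet[Theorem~4.1.1]{Tal}. Let
$B=(B_\ell)$ have independent coordinates, let $\mathcal A$ be a set of
configurations, and define
\[
d_{\mathrm T}(B,\mathcal A)=\sup_{c_\ell\ge0,\ \sum c_\ell^2\le1}\
\inf_{B'\in\mathcal A}\ \sum_{\ell:\,B_\ell\ne B'_\ell}c_\ell .
\]
The inequality states that
$\PP(\mathcal A)\,\PP(d_{\mathrm T}(B,\mathcal A)\ge z)\le\e^{-z^2/4}$ for all
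$z>0$.

Fix $s<N^3$. Give each path $\gamma$ of length $s$ a weight $\omega(\gamma)\ge0$
that depends only on the lines meeting $\gamma$. Partition these paths into
deterministic groups $\Gamma_i$ with deterministic capacities $\kappa_i\ge0$,
where $\sum_i\kappa_i\le N^4$. For a function $\varphi$ on paths, the
\emph{load} of a vertex $v$ is $\sum_{\gamma\ni v}\varphi(\gamma)$. Let $F$ be
the maximum of $\sum_\gamma\varphi(\gamma)$ subject to
\[
0\le\varphi\le\omega,\qquad \varphi(\Gamma_i)\le\kappa_i\ \text{ for all }i,
\qquad\text{all loads of $\varphi$ are at most }N^{-15}.
\]
Then
\begin{equation}\label{eq:F}
F\le\sum_i\min\{\omega(\Gamma_i),\kappa_i\},
\end{equation}
with equality if all loads of $\omega$ are at most $N^{-15}$.

\begin{lemma}\label{le:pack}
We have $\PP(|F-\EE F|>1/N)\le\e^{-N^2}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be optimal for the configuration $B$, and let $c_\ell$ be the sum
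of its loads over the vertices of $\ell$. Given another configuration $B'$,
discard the paths that meet a line on which $B$ and $B'$ differ. What remains is
feasible for $B'$, so
\[
F(B')\ge F(B)-\sum_{\ell:\,B_\ell\ne B'_\ell}c_\ell .
\]
Each path has at most $N^3$ vertices, and each vertex lies on $N$ lines. Hence
\[
\sum_\ell c_\ell^2\le kN^{-15}\sum_\ell c_\ell
\le kN^{-15}\cdot N\cdot N^3\cdot N^4=kN^{-7}.
\]
Talagrand's inequality now gives
$\PP(F\le y)\,\PP(F\ge y+z)\le\exp(-z^2N^7/4k)$ for all $y$ and all $z>0$. So
$F$ deviates from a median by $z$ or more with probability at most
$4\exp(-z^2N^7/4k)$, and the mean is within $O(N^{-7/2})$ of that median. Take
$z=1/(2N)$.
\end{proof}

The bound $\e^{-N^2}$ allows a union bound over all vertices and all times below
$N^3$. Our first application concerns
\[
\rho_s(v)=\sum_zP^s(z,v),
\]
the density at time $s$ of the walk started from the uniform law on $V$ and
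killed after it reaches a PNE.

\begin{lemma}\label{le:density}
W.o.p., for all $s<N^3$ and all $y\in V$,
\begin{equation}\label{eq:density}
\rho_s(y)\le N^4\qquad\text{and}\qquad\sum_w\rho_s(w)\,p^r(w,y)\le1+1/N .
\end{equation}
\end{lemma}

\begin{proof}
For $\kappa\in\{1,N^4\}$, define $F_{s,y,\kappa}$ as follows. Use the weights
$\omega(\gamma)=P(\gamma)p^r(\gamma_s,y)$, group the paths by their endpoint
$w$, and give that group capacity $\kappa\,p^r(w,y)$. The right side of
\eqref{eq:F} is then
\begin{equation}\label{eq:Fkappa}
\sum_w\min\{\rho_s(w),\kappa\}\,p^r(w,y).
\end{equation}
Translation invariance gives $\EE\rho_s(w)\le1$, so $\EE F_{s,y,\kappa}\le1$. By
Lemma~\ref{le:pack}, w.o.p.\ all these variables are at most $1+1/N$. We work on
this event and on that of Lemma~\ref{le:sparse}, and use induction on $s$.

Suppose that \eqref{eq:density} holds at all times before $s$. Let $j\le s$ and
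$v\in V$. Consider the paths of length $j$ that end at $v$ and whose last
$\min\{j,r\}$ steps all start at good vertices. Their total $P$-weight is at
most $C$. For $j<r$ this follows from $\hP\le Cp$. For $j\ge r$ the weight is
\[
\sum_w\rho_{j-r}(w)\hP^r(w,v)\le C\sum_w\rho_{j-r}(w)p^r(w,v)\le2C .
\]

Now fix $y$. Let $D$ consist of $y$ and of the bad vertices that can be reached
from $y$ by a chain of jumps of length at most $r$, each landing on a bad
vertex. Then $|D|\le m+1$, and every vertex outside $D$ within distance $r$ of
$D$ is good. Split each path of length $s$ ending at $y$ at its first visit to
$D$. The initial part is of the kind just considered, and the possible
continuations have total weight at most one. Therefore
\[
\rho_s(y)\le(s+1)(m+1)C\le N^4 .
\]
By \eqref{eq:srw}, the load of $\omega$ at any vertex $v$ is now at most
\[
\sum_{j\le s}\rho_j(v)\sum_wP^{s-j}(v,w)\,p^r(w,y)
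\le N^3\cdot N^4\cdot CN^{-25}\le N^{-15}.
\]
So $F_{s,y,\kappa}$ equals \eqref{eq:Fkappa}. Taking $\kappa=N^4$ gives the
second inequality in \eqref{eq:density}.
\end{proof}

Together with Lemma~\ref{le:sparse}(a), this shows that w.o.p.
\begin{equation}\label{eq:nobad}
k^{-N}\sum_x\Pq_x(\text{BRD visits a bad vertex before time }N^3)\le N^{-13}.
\end{equation}

\subsection{Mixing from a typical vertex}

We compare BRD with a walk $Y$ that ignores the game. Its first direction $i_1$
is uniform, and each later direction $i_{j+1}$ is uniform among those different
from $i_j$. At each step the chosen coordinate takes a uniformly chosen new
value. Let $\Qr_x$ be the law of $Y$ started at $x$. Every possible path
$\gamma$ of length $s$ has the same probability
\[
\Qr_x(\gamma)=\frac1{N(N-1)^{s-1}(k-1)^s},
\]
so the walk is invariant under time reversal.

\begin{lemma}\label{le:reference}
For $n\ge N^{11/10}$ we have $\Qr_x(Y_n=y)=(1+o(1))\,u_{x,n}(y)$.
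\end{lemma}

\begin{proof}
Consider a character of $V$ whose frequency has support $H$, with $|H|=h$. Its
mean at $Y_n-x$ is the mean of $(-1/(k-1))^{\#\{j\le n:\,i_j\in H\}}$. Call this
number $\phi$. In the Fourier inversion formula, the trivial character and, for
$k=2$, the character with $h=N$ together give $u_{x,n}$. It suffices to show
that the sum of $|\phi|$ over the other characters is $o(1)$.

Suppose that $1\le h\le N/2$, and condition on the even-indexed directions. The
odd-indexed directions are then independent. If $i_{j-1},i_{j+1}\notin H$, then
$i_j\in H$ with some probability $\pi\in[h/N,3/5]$. The index $j$ therefore
contributes a factor of modulus $|1-\pi k/(k-1)|\le1-h/N$. Given its
predecessors, each direction is outside $H$ with probability at least $1/3$. A
Chernoff bound applied to $j=3,7,11,\dots$ shows that there are at least $n/50$
such indices, except with probability $\e^{-cn}$. Thus
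\[
|\phi|\le\e^{-nh/(50N)}+\e^{-cn}.
\]
Suppose next that $h>N/2$. If $k=2$, replacing $H$ by its complement preserves
$|\phi|$. If $k\ge3$, each step lies in $H$ with conditional probability at
least $1/3$, so $|\phi|\le(5/6)^n$. The required sum is therefore at most
$2\sum_{h\ge1}(kN)^h\e^{-nh/(50N)}+k^N\e^{-cn}=o(1)$.
\end{proof}

Conditioning on the past only forbids one direction for the next step. So
\eqref{eq:srw}, applied to the last few steps, and Lemma~\ref{le:reference} give
\begin{equation}\label{eq:Q}
\Qr_x(Y_{j+n}=y\mid Y_0,\dots,Y_j)\le
\begin{cases}
CN^{-3/2}& n\ge3,\\
CN^{-6}& n\ge12,\\
Ck^{-N}& n\ge N^{11/10}.
\end{cases}
\end{equation}

\begin{lemma}\label{le:typical}
For $t/2\le s\le t$,
\[
\EE\sum_y\min\{P^s(x,y),\,u_{x,s}(y)\}=1-o(1).
\]
The same holds with $\hP$ in place of $P$.
\end{lemma}

\begin{proof}
By translation invariance and \eqref{eq:nobad}, the expected total mass of
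$P^s(x,\cdot)-\hP^s(x,\cdot)$ is $o(1)$. So it is enough to treat $P$.

\smallskip
\noindent\emph{Step 1: nice paths.}
Let $\gamma$ be a possible path of $Y$ of length $s$, and let $\ell_j$ be the
line through $\gamma_j$ and $\gamma_{j+1}$. A \emph{chord} is a pair $(j,j')$
with $j'\ge j+2$ such that $\gamma_j$ and $\gamma_{j'}$ are at distance at most
one. Call $\gamma$ \emph{nice} if it has at most $\sqrt N$ chords and
$\gamma_{j'}\notin\ell_j$ whenever $j'\notin\{j,j+1\}$. The vertices of a nice
path are distinct.

The walk $Y$ cannot return to $\ell_j$ at time $j+2$ or $j+3$. By \eqref{eq:Q}
and time reversal, the condition on lines fails with probability
$O(sN^{-3/2}+s^2N^{-6})=o(1)$. A chord with $j'-j<12$ requires a repeated
direction among fewer than $12$ steps. So the expected number of chords is
$O(s/N+s^2N^{-5})=O(N^{1/5})$. Hence $Y$ is nice with probability $1-o(1)$.

\smallskip
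\noindent\emph{Step 2: independent weights.}
Let $\gamma$ be nice, and let $1\le j<s$. Among the $N-2$ lines through
$\gamma_j$ other than $\ell_{j-1}$ and $\ell_j$, let $\chi_j$ be the number that
contain another vertex of $\gamma$. Then $\chi_j\le\sqrt N$ and
$\sum_j\chi_j\le2\sqrt N$. Let $D_j$ count the remaining lines $\ell$ for which
$\gamma_j\notin B_\ell$. It is binomial with parameters $N-2-\chi_j$ and
$\beta$. Define
\[
U_0=\frac{J(\gamma_0,\gamma_1)}{\beta N},\qquad
U_j=\frac{J(\gamma_j,\gamma_{j+1})}{1+\chi_j+D_j}\quad(1\le j<s).
\]
These variables depend on disjoint sets of lines. If all of them are positive,
then $\gamma_j\in B_{\ell_{j-1}}$, and so $d(\gamma_j)\le1+\chi_j+D_j$ for
$1\le j<s$. Consequently
\begin{equation}\label{eq:Ubound}
\prod_{j=0}^{s-1}U_j\le\frac{d(x)}{\beta N}\,P(\gamma).
\end{equation}
We have $\EE U_0=1/((k-1)N)$, and
\[
\EE\frac1{1+\chi_j+D_j}\ \ge\ \frac1{\beta(N-1)}\times
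\begin{cases}
1-q^{N-1}&\text{if }\chi_j=0,\\
1-C\chi_j/N&\text{if }\chi_j\ge1.
\end{cases}
\]
The first case is an identity for the binomial law, and the second follows from
Jensen's inequality. Hence $\prod_j\EE U_j\ge(1-o(1))\Qr_x(\gamma)$. Also
$\EE U_j^2\le C/N^2$, because
$\EE(1+D_j)^{-2}\le2\,\EE[(1+D_j)^{-1}(2+D_j)^{-1}]\le C/N^2$.

Put $W(\gamma)=\prod_j(U_j/\EE U_j)$. Merging the factors with indices $0$ and
$1$, we can write $W(\gamma)=W_1\cdots W_{s-1}$. The $W_j$ are independent,
$\EE W_j=1$, $\EE W_j^2\le C$, and $W_j$ depends only on lines through
$\gamma_j$. Let
\[
\nu(y)=\sum_{\gamma\text{ nice},\ \gamma_0=x,\ \gamma_s=y}\Qr_x(\gamma)W(\gamma).
\]
By \eqref{eq:Ubound}, Step 1 and Lemma~\ref{le:reference},
\[
\nu(y)\le(1+o(1))\frac{d(x)}{\beta N}P^s(x,y),\qquad
\sum_y|\EE\nu(y)-u_{x,s}(y)|=o(1).
\]
Since $d(x)/(\beta N)\to1$ in probability, it remains to prove that
$\sum_y\EE|\nu(y)-\EE\nu(y)|=o(1)$. By the Cauchy--Schwarz inequality, this
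follows from
\begin{equation}\label{eq:var}
\sum_y\operatorname{Var}\nu(y)=o(k^{-N}).
\end{equation}

\smallskip
\noindent\emph{Step 3: the variance.}
For two paths $\gamma,\gamma'$, let $I$ be the set of $j\in[1,s-1]$ such that
$\gamma_j$ is within distance one of $\{\gamma'_1,\dots,\gamma'_{s-1}\}$. Define
$I'$ with the roles of the paths exchanged. Suppose that both paths are nice. A
factor of $W(\gamma)$ with index outside $I$ is independent of all other factors
of $W(\gamma)W(\gamma')$, and likewise for $\gamma'$. Removing these factors and
applying Cauchy--Schwarz to the rest gives
\[
\EE[W(\gamma)W(\gamma')]\le C^{(|I|+|I'|)/2}\le\tfrac12\bigl(C^{|I|}+C^{|I'|}\bigr),
\]
where $C\ge1$. The expectation equals one if $I=\varnothing$. Write $\Qr[\,\cdot\,]$
for expectation over two independent walks $Y,Y'$ from $x$. By symmetry,
\[
\sum_y\operatorname{Var}\nu(y)\le
\Qr\bigl[C^{|I|};\ I\ne\varnothing,\ Y_s=Y'_s\bigr].
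\]

Let $I_1=I\cap[1,s/2]$ and $I_2=I\cap[s/2,s-1]$. Then
$C^{|I|}\one\{I\ne\varnothing\}\le\sum_{h=1}^2C^{2|I_h|}\one\{I_h\ne\varnothing\}$.
On the event $Y_s=Y'_s$, reversing both paths and translating their common
endpoint to $x$ preserves the measure and exchanges the two terms. For the term
$h=1$, condition on $Y'$ and on $Y$ up to time $\lfloor s/2\rfloor$, and apply
the last case of \eqref{eq:Q}. This yields
\begin{equation}\label{eq:var2}
\sum_y\operatorname{Var}\nu(y)\le C'k^{-N}\,
\Qr\bigl[C^{2|I|};\ I\ne\varnothing\bigr]
\end{equation}
for a constant $C'$.

With probability $1-O(1/N)$, the first $12$ directions of the two walks are $24$
distinct directions. In that case $Y_j$ and $Y'_{j'}$ are at distance
$j+j'\ge2$ for $1\le j,j'\le12$. By \eqref{eq:Q}, the other pairs $(j,j')$
contribute probability $O(s^2N^{-5})$. So $I\ne\varnothing$ has probability
$O(1/N)$.

Similarly, given $Y'$ and the path of $Y$ up to an element of $I$, the
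probability that $I$ has another element at least $12$ steps later is
$O(s^2N^{-5})\le1/N$. Hence $|I|>12n$ has probability at most $N^{-n}$. The last
expectation in \eqref{eq:var2} is therefore $O(1/N)$, which proves
\eqref{eq:var}.
\end{proof}

\subsection{Mixing from every vertex}

Let $K(x,y)=P(x,y)\one\{y\notin S\}$. No arc leaves $S$, so
$K^n(x,y)=P^n(x,y)\one\{y\notin S\}$ for $n\ge1$. In particular, if $u$ is
uniform on a class and $n\ge2$ is even, then
\begin{equation}\label{eq:uK}
uK^n(w)=u(w)\,\rho_n(w)\,\one\{w\notin S\}.
\end{equation}

\begin{lemma}\label{le:every}
There is a sequence $\delta=\delta_N\to0$ such that, w.o.p., for all $x,y\in V$,
\begin{gather}
\|K^t(x,\cdot)-a(x)\,u_{x,0}\|_1\le\delta,\label{eq:TV}\\
\sum_w|\rho_{T-t}(w)-1|\,p^r(w,y)\le\delta.\label{eq:flat}
\end{gather}
\end{lemma}

\begin{proof}
For $t/2\le s\le t$, put $\Omega_s(z)=\sum_y\min\{\hP^s(z,y),u_{z,s}(y)\}$.
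Consider the packing problem with weights $p^r(x,\gamma_0)\hP(\gamma)$. Group
the paths by $(\gamma_0,\gamma_s)=(z,y)$, with capacities
$p^r(x,z)u_{z,s}(y)$. Since $\hP\le Cp$, every entry of $p^r\hP^j$ is at most
$CN^{-25}$. Indeed, for $j<r$ we bound all the steps by $p$, and for $j\ge r$ we
bound the last $r$ steps. So the loads are at most $N^{-15}$ in every game, and
$F=\sum_zp^r(x,z)\Omega_s(z)$. By Lemmas~\ref{le:pack} and~\ref{le:typical},
w.o.p.
\[
\sum_zp^r(x,z)\bigl(1-\Omega_s(z)\bigr)=o(1)\qquad\text{for all $x$ and $s$.}
\]

Let $x$ be good. A step from a good vertex lands on a bad one with probability
at most $Cm/N$. So $\hP^r(x,\cdot)$ has mass $1-o(1)$, and it is at most
$Cp^r(x,\cdot)$. Therefore
\[
\sum_y\min\{P^{r+s}(x,y),u_{x,r+s}(y)\}\ge\sum_z\hP^r(x,z)\,\Omega_s(z)=1-o(1).
\]
As $|S|=o(k^N)$, we obtain $\|K^n(x,\cdot)-u_{x,n}\|_1=o(1)$ for all good $x$
and $t-N\le n\le t$.

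For a general $x$, stop the walk when it first reaches a good vertex or $S$. By
Lemma~\ref{le:sparse}(c), this happens by time $N$ with probability $1-o(1)$.
The stopping vertex is good with probability $a(x)$. The strong Markov property
gives \eqref{eq:TV}.

Now let $u$ be uniform on a class. By \eqref{eq:nobad}, the measure $uK^{T-2t}$
gives mass $1-o(1)$ to the good vertices, where $a=1$. So \eqref{eq:TV} gives
$\|uK^{T-t}-u\|_1=o(1)$. By \eqref{eq:uK} and translation invariance,
\[
\EE\min\{\rho_{T-t}(w),1\}=1-o(1).
\]
The proof of Lemma~\ref{le:density} showed that w.o.p.\ $F_{T-t,y,1}$ equals the
corresponding sum \eqref{eq:Fkappa}. Both lie in $[0,1]$, so
$\EE F_{T-t,y,1}=1-o(1)$. By Lemma~\ref{le:pack}, w.o.p.
\[
\sum_w\min\{\rho_{T-t}(w),1\}\,p^r(w,y)\ge1-o(1)\qquad\text{for all }y.
\]
Combining this with \eqref{eq:density} and the identity
$|\rho-1|=\rho+1-2\min\{\rho,1\}$ proves \eqref{eq:flat}.
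\end{proof}

Let $\mathcal G$ be the event on which the conclusions of
Lemmas~\ref{le:sparse}, \ref{le:density} and~\ref{le:every} hold. It has
overwhelming probability.

\begin{proposition}\label{pr:equil}
On $\mathcal G$, for every $x\notin S$ we have $\Pq_x(\sigma>T)=a(x)+o(1)$.
Moreover, for every $n\ge T$, the density $f_n(w)=k^N\Pq_x(X_n=w\mid\sigma>n)$
satisfies
\[
\max_wf_n(w)\le N^5,\qquad
\max_y\sum_w\bigl|f_n(w)-k^Nu_{x,n}(w)\bigr|\,p^r(w,y)=o(1).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be any probability law supported on the part of one class outside $S$,
and let $u$ be uniform on that class. Put $M(z,\cdot)=K^t(z,\cdot)-a(z)u_{z,0}$.
By \eqref{eq:TV}, the rows of $M$ have $\ell^1$ norm at most $\delta$. Every
signed measure $\eta$ on the class satisfies $\eta K^t=(\eta a)u+\eta M$, where
$\eta a=\sum_z\eta(z)a(z)$. Iterating $N$ times gives
\[
\mu K^T=\sum_{j=0}^{N-1}(\mu M^ja)\;uK^{T-(j+1)t}+\mu M^N .
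\]
Here $|\mu M^ja|\le\delta^j$ and $k^N\|\mu M^N\|_1\le(k\delta)^N=o(1)$.

By \eqref{eq:uK} and \eqref{eq:density}, we get $k^N\mu K^T(w)\le5N^4$ for all
$w$. Next, apply \eqref{eq:flat} to the term $j=0$, noting that
$\sum_{w\in S}p^r(w,y)\le CmN^{-25}$. Apply the second inequality of
\eqref{eq:density} to the terms $j\ge1$. This gives
\[
k^N\sum_w\bigl|\mu K^T(w)-(\mu a)u(w)\bigr|\,p^r(w,y)=o(1)\qquad\text{for all }y.
\]
Averaging over $y$ shows that $\mu K^T$ has total mass $\mu a+o(1)$, and
$\mu a\ge a_0$ by Lemma~\ref{le:sparse}(c).

Taking $\mu$ to be the point mass at $x$ gives the first claim. For the others,
take $\mu$ to be the law of $X_{n-T}$ given $\sigma>n-T$, and divide $\mu K^T$
by its mass.
\end{proof}

\section{Proofs}\label{se:proofs}

\subsection*{Proof of Section~\ref{se:games}}

\begin{proof}[Proof of Lemma~\ref{le:traps}]
A player who has just moved is playing a best response, so consecutive arcs of a
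directed cycle have different directions. Each direction used in a cycle is used
at least twice. Hence every directed cycle has length at least four, and one of
length four goes around a square.

There are $\frac14N(N-1)(k-1)^2k^N$ cyclically oriented squares. Such a square
is a trap with the given orientation exactly when two conditions hold. On each
of its four side lines, the head of the arc is the unique best response. On each
of the other $4(N-2)$ lines through its vertices, that vertex is a best
response. These conditions have probability $b^4q^{4(N-2)}$.

Finally, let $D$ be a connected set of $j\le m$ vertices. At least $j(N-j)$
lines contain exactly one vertex of $D$. If $D$ is a trap, that vertex is a best
response on each of them, which has probability at most $q^{j(N-j)}$. There are
at most $N^{O(1)}k^N$ such sets $D$.
\end{proof}

\subsection*{Proofs of Section~\ref{se:BRD}}

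We keep the conventions of Section~\ref{se:mixing} and put $n_0=T+r$. We first
compute the rate at which BRD enters each vertex of $S$. Two consecutive steps
are taken together to remove the effect of parity. For $x\notin S$, $y\in S$ and
$n\ge n_0$, let
\[
h_n(y)=\frac{k^N}{2}\,
\Pq_x\bigl(\sigma\in\{n,n+1\},\ X_\sigma=y\ \big|\ \sigma\ge n\bigr).
\]

\begin{lemma}\label{le:rate}
On $\mathcal G$ we have $\Pq_x(\sigma\ge n_0)=a(x)+o(1)$ and
\[
\frac{\iota(y)}{\beta N}-O(\eps)\le h_n(y)\le N^7 .
\]
If every vertex outside $S$ within distance $r$ of $y$ is good, then
$h_n(y)=\iota(y)/(\beta N)+O(\eps)$.
\end{lemma}

\begin{proof}
For $n>T$, the bound $f_{n-1}\le N^5$ gives
$\Pq_x(\sigma=n,X_\sigma=y\mid\sigma\ge n)\le kN^6k^{-N}$. This proves
$h_n(y)\le N^7$. Summing over $y\in S$ gives
$\Pq_x(\sigma=n\mid\sigma\ge n)=o(1)$. So, from time $T$ on, a bounded shift of
$n$ changes $\Pq_x(\sigma>n)$ by a factor $1+o(1)$. In particular the first
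claim follows from Proposition~\ref{pr:equil}.

Good vertices are outside $S$, so for $n\ge n_0$,
\[
k^N\Pq_x(\sigma=n,\ X_\sigma=y\mid\sigma>n-r)\ge\sum_wf_{n-r}(w)\hP^r(w,y).
\]
Equality holds under the hypothesis of the last claim. Since $\hP^r\le Cp^r$,
Proposition~\ref{pr:equil} lets us replace $f_{n-r}$ by $k^Nu_{x,n-r}$ at a cost
of $o(1)$. By Lemma~\ref{le:sparse}(d), the right side is therefore
\[
k^Nu_{x,n}(y)\,\frac{\iota(y)}{\beta N}+O(\eps).
\]
Add the estimates for $n$ and $n+1$, and use
$k^N(u_{x,n}(y)+u_{x,n+1}(y))=2$.
\end{proof}

Let $A$ be a square trap or a set consisting of one PNE. Call $A$ \emph{regular}
if every vertex outside $A$ within distance $r$ of $A$ is good, and
$|\iota(y)/(\beta N)-1/q|\le\eps$ for all $y\in A$. On $\mathcal G$, a regular
set lies in $S$, and Lemma~\ref{le:rate} gives
\begin{equation}\label{eq:regular}
h_n(y)=1/q+O(\eps)\qquad\text{for every $y$ in a regular set.}
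\end{equation}

Conditioning on a given vertex being a PNE, or on a given square being a trap
with a given orientation, affects only the lines that meet it, and keeps all
lines independent. Any other vertex lies on at most four of the affected lines.
By Hoeffding's inequality, the conditional probability that the set is not
regular is at most $\e^{-cN}$.

Call a trap \emph{small} if it has at most $m$ vertices. Let $Z'$ be the number
of irregular PNE, $R$ the number of regular square traps, and $R'$ the number of
all other small traps. By Lemma~\ref{le:traps},
\begin{equation}\label{eq:means}
\EE Z'\le\e^{-cN}(kq)^N,\qquad \EE R=(1+o(1))\Lambda,\qquad
\EE R'\le\e^{-cN}\Lambda .
\end{equation}

On $\mathcal G$, every vertex of $S$ has a directed path of length less than $m$
to a PNE or to a small trap. Such a path stays in $S$. It cannot enter a regular
set from outside, because the neighbors of that set are good. This has two
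consequences.
\begin{enumerate}[(S1)]
\item At most $N^{O(1)}(Z'+R')$ vertices of $S$ lie outside the regular sets.
\item At most $N^{O(1)}R'$ vertices of $S$ lie outside the regular square traps
and have a directed path to a trap.
\end{enumerate}

\begin{lemma}\label{le:counts}
In the atomless case, with probability at least $1-\e^{-cN}$, we have $S=\PNE$
and all PNE are regular. In the atomic case, w.o.p., we have $Z=(1+o(1))(kq)^N$
and all but at most $N^{-8}Z$ vertices of $S$ are regular PNE.
\end{lemma}

\begin{proof}
In the atomless case $kq=1$ and $\Lambda\le N^{O(1)}k^{-3N}$. So
\eqref{eq:means} gives $Z'=R=R'=0$ with the stated probability, and (S1)
applies.

In the atomic case consider $Z$, $Z'$ and the number of vertices in small traps.
Each is a sum over $v\in V$ of indicators determined by the lines that meet a
ball of fixed radius around $v$. Each has mean at most $(kq)^N$, and the last
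two have mean at most $\e^{-cN}(kq)^N$. By greedy coloring, $V$ can be split
into $N^{O(1)}$ sets, within each of which the indicators are independent. Apply
Bernstein's inequality to each set. It shows that each count is within
$(kq)^{3N/4}$ of its mean, except with probability
$N^{O(1)}\exp(-(kq)^{N/2}/N^{O(1)})$. Now use (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}]
Work on $\mathcal G$ and on the event of Lemma~\ref{le:counts}, and assume that
$Z\ge1$. In the atomic case, that lemma gives $\lambda=(1+o(1))q^{N-1}$.

If $d(x)\ge L:=m/\eps$, then $x\notin S$ and $a(x)\ge1-\eps$ by
Lemma~\ref{le:sparse}(c). In the atomless case $S=\PNE$ and every neighbor of a
PNE is good, so $a(x)=1$ whenever $d(x)\ge1$. Fix a starting point $x$ of either
kind, and put $G(n)=\Pq_x(\sigma\ge n)$. Then $G(n_0)=1-O(\eps)$. Also
$\lambda n_0=o(1)$, because $Z\le N^{-20}k^N$.

We use \eqref{eq:regular} for the regular PNE, and $h_n\le N^7$ for the at most
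$N^{-8}Z$ other vertices of $S$. For $n\ge n_0$ and $A\subseteq\PNE$, this gives
\begin{align}
\Pq_x(\sigma\in\{n,n+1\})&=2\lambda\,(1+O(\eps))\,G(n),\label{eq:hazard}\\
\Pq_x(\sigma\in\{n,n+1\},\ X_\sigma\in A)
&=2\lambda\,\bigl(|A|/Z+O(\eps)\bigr)\,G(n).\label{eq:hazardA}
\end{align}
Iterating \eqref{eq:hazard} yields
\begin{equation}\label{eq:tail}
G(n)=(1+O(\eps))\exp\bigl(-(1+O(\eps))\lambda n\bigr)\qquad\text{for all }n\ge0 .
\end{equation}
Sum \eqref{eq:hazard} and \eqref{eq:hazardA} over $n,n+2,n+4,\dots$ and compare
the results. This gives
$\Pq_x(\sigma\ge n,X_\sigma\in A)=G(n)(|A|/Z+O(\eps))$ for $n\ge n_0$. Hence, uniformly in $s\ge0$ and $A$,
\[
\Pq_x(\lambda\sigma>s,\ X_\sigma\in A)=\e^{-s}|A|/Z+O(\eps).
\]
Taking $s=0$ and $A=\PNE$ shows that $\tau=\sigma$ with probability $1-O(\eps)$.
So (a) holds with error $O(\eps)$.

By \eqref{eq:tail}, $\Eq_x[\lambda\sigma]=1+O(\eps)$ and
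$\Eq_x[(\lambda\sigma)^2]\le C$. Cauchy--Schwarz then gives
$\Eq_x[\lambda\sigma;\tau=\infty]=O(\sqrt\eps)$. From any vertex of $S$ with a
directed path to a PNE, BRD reaches a PNE within $m$ steps with probability at
least $(km)^{-m}$. Therefore $\Eq_x[\tau-\sigma;\tau<\infty]\le m(km)^m$. Since
$\lambda=o(1)$, part (b) holds with error $O(\sqrt\eps)$. As $\eps$ is
arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
By translation invariance we may start BRD at a uniform vertex. Write $\Pq$ for
its law given the game, and put $\psi=\Pq(\tau=\infty)\one\{Z\ge1\}$. Events of
probability $O(k^{-10N})$ are negligible, since $q\ge1/k$. We therefore work on
$\mathcal G$, where $\Pq(\sigma\ge n_0)\ge1-N^{-13}$ by \eqref{eq:nobad}. Put
\[
\Theta=2k^{-N}\sum_{j\ge0}\Pq(\sigma\ge n_0+2j).
\]
Sum the estimates of Lemma~\ref{le:rate} over pairs of times and average over
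the starting point. For $y\in S$ this gives
\begin{equation}\label{eq:late}
\Pq(n_0\le\sigma<\infty,\ X_\sigma=y)\
\begin{cases}
=\Theta\,(1/q+O(\eps))&\text{if $y$ is in a regular set},\\
\le\Theta N^7&\text{always}.
\end{cases}
\end{equation}
Whenever a regular set exists, it follows that $\Theta<\infty$, and hence that
$\sigma<\infty$ almost surely.

\smallskip
\noindent(a) Work also on the event of Lemma~\ref{le:counts}, on which $Z\ge1$.
Summing \eqref{eq:late} over $S$ gives $\Theta=(1+O(\eps))q/Z$. The walk fails
if $X_\sigma$ is in a square trap, and it can fail only if a trap is accessible
from $X_\sigma$. By \eqref{eq:density}, the probability of entering a given
vertex of $S$ before time $n_0$ is at most $n_0N^4k^{-N}$. So (S2) and
\eqref{eq:late} give
\[
\Bigl|\psi-\frac{4R}{Z}\Bigr|\le O(\eps)\,\frac RZ
+N^{O(1)}\Bigl(\frac{R'}{Z}+\frac{R+R'}{k^N}\Bigr).
\]
Substitute $Z=(1+o(1))(kq)^N$ and take expectations, using \eqref{eq:means} and
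$R\le k^N$. We obtain
\[
\EE\psi=(1+O(\eps))\frac{4\Lambda}{(kq)^N}
=(1+O(\eps))(k-1)^2b^4N^2q^{3N-8}.
\]
The quantity $\EE\psi$ does not depend on $\eps$, so letting $\eps\to0$ proves
(a).

\smallskip
\noindent(b) Every PNE $y$, regular or not, now has $\iota(y)/(\beta N)=k$. If
$Z\ge1$, the lower bound in Lemma~\ref{le:rate} shows that $\sigma<\infty$
almost surely. Thus $\psi=0$ unless there is a small trap.

Let $\mathcal E=\{R=1,\ R'=Z'=0\}$. On $\mathcal E$, by (S1), the set $S$
consists of $Z$ regular PNE and one regular square trap. So \eqref{eq:late}
gives
\begin{equation}\label{eq:psi}
\psi=\frac{4}{Z+4}\,\one\{Z\ge1\}+O(\eps)\qquad\text{on }\mathcal E\cap\mathcal G.
\end{equation}

Condition on a given oriented square $A$ being a trap. It is regular with
probability $1-o(1)$. Any other trap is disjoint from $A$. The count in the
proof of Lemma~\ref{le:traps}, with the lines meeting $A$ left out, shows that
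the expected number of other small traps is at most $N^{O(1)}k^{-3N}$. The
expected number of PNE within distance $r+1$ of $A$ is at most $N^{O(1)}k^{-N}$,
with or without the conditioning. For the vertices farther from $A$, the
conditioning has no effect on which of them are PNE or regular PNE. Hence
$\mathcal E$ has conditional probability $1-o(1)$, and the conditional law of
$Z$ is within $o(1)$ in total variation of its unconditional law. The latter
converges to the Poisson law of mean one \citep{AGG,RS}.

Summing over $A$, and using $\EE R'=o(\Lambda)$, we see that the event that
there is a small trap and $\mathcal E$ fails has probability $o(\Lambda)$. We
also get $\PP(\mathcal E)=(1+o(1))\Lambda$, and $Z$ is asymptotically Poisson of
mean one given $\mathcal E$. By \eqref{eq:psi},
\[
\EE\psi=(1+O(\eps))\,4\Lambda\sum_{j\ge1}\frac{\e^{-1}}{j!\,(j+4)} .
\]
Here $4\Lambda\sim(k-1)^2N^2k^{4-3N}$, and
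\[
\sum_{j\ge1}\frac{\e^{-1}}{j!\,(j+4)}
=\e^{-1}\int_0^1z^3(\e^z-1)\,\mathrm dz=\frac{23}{4\e}-2 .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Conclusions and open problems}\label{se:open}

For any fixed number of strategies and any nondegenerate payoff law, we have
determined to first order how long BRD runs, where it stops, and how likely it
is to fail. Ties shorten the search exponentially, from order $k^N$ to order
$q^{-N}$. The walk selects almost uniformly among the equilibria, and its rare
failures come from cycles of two players.

Our proofs keep $k$ and the payoff law fixed. They do not cover a number of
strategies that grows with $N$, or a probability of ties that tends to one.
Dependent payoffs also remain open. Finally, we made no attempt to optimize the
time $N^{6/5}$ in Lemma~\ref{le:every}. It is natural to ask whether BRD, before
absorption, has a cutoff at a time of order $N\log N$.

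\section{List of symbols}

\noindent
\begin{tabular}{p{.17\textwidth}p{.77\textwidth}}
$a(x)$ & probability that BRD from $x$ visits a good vertex\\
$B_\ell$ & set of best responses on the line $\ell$\\
$b$, $q$, $\beta$ & $\PP(B_\ell=\{x\})$, $\PP(x\in B_\ell)$ and $1-q$\\
$d(x)$, $\iota(x)$ & total $J$-weight out of $x$ and into $x$\\
$\mathcal G$ & event on which the estimates of Section~\ref{se:mixing} hold\\
$m$ & bound on the number of bad vertices in a ball, Lemma~\ref{le:sparse}\\
$P$, $\hP$, $K$ & matrix of BRD, its restriction to steps from good vertices,
and its restriction to steps that avoid $S$\\
$p$ & matrix of simple random walk on $V$\\
$R$, $R'$ & numbers of regular square traps and of other small traps\\
$r$, $t$, $T$, $n_0$ & $50$, the largest even integer at most $N^{6/5}$, $Nt$
and $T+r$\\
$S$, $\sigma$ & set of vertices with no directed path to a good vertex, and its
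hitting time\\
$u_{x,n}$ & uniform law on the class reached from $x$ in $n$ steps\\
$Z$, $Z'$ & numbers of PNE and of irregular PNE\\
$\Lambda$ & expected number of square traps\\
$\lambda$ & the rate $Z/(qk^N)$\\
$\rho_s(v)$ & $\sum_zP^s(z,v)$\\
$\tau$ & hitting time of $\PNE$\\
\end{tabular}

\end{document}
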